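\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep,leftmargin=*}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\itparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\bfparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sub}{\mathtt{sub}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\step}{\operatorname{step}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Clearing the Org Chart in Polynomial Time,\\ up to a Sharp Elasticity Threshold}
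\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Fikioris, Onyeze, Paes Leme, Sivan and Tiuca model the sharing of convertible resources inside an organization as a market on a tree. For demands of price elasticity at most $1$, they show that the equilibrium allocation is unique. They approximate it in $O(\e^{-1}\log\e^{-1})$ iterations, with error $\e$ times an instance-dependent factor.

We give an algorithm whose running time is polynomial in the input size and $\log(1/\e)$, and we determine exactly how much elasticity the market tolerates. On trees of height $k$ the threshold is $2+2/k$. Up to and including this value, the allocation is unique and our algorithm applies. For every larger bound on the elasticity, uniqueness fails and finding an approximate equilibrium is PPAD-hard, even on a path of $k+1$ agents. The positive results come from writing the whole market as one variational inequality that is monotone in the logarithms of the prices.
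\end{abstract}

\section{Introduction}

An organization that owns scarce hardware can share it by giving credits to its teams and letting prices do the rest. Google allocates machine learning accelerators in this way \cite{sivan}. Deng et al.\ \cite{deng} gave a general model of such markets. The agents form a tree, and the supply of an agent is reserved for its subtree. Each agent sets local prices, spends all the credits it collects on purchases from its parent, and may convert resources along the edges of a given graph. They proved that the equilibrium allocation is unique, and that their \emph{Budget Descent Algorithm} converges to it. Their theorem raises two questions.

\itparagraph{Question 1: Can the market be cleared in polynomial time?}
Budget Descent takes $O(\e^{-1}\log\e^{-1})$ iterations to reach error $C\e$. The factor $C$ involves ratios of budgets to equilibrium prices and payments, and can be exponential in the input length. The dependence on $\e$ is a property of the algorithm itself, already with three agents and one resource (Remark~\ref{rem:slow}).

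\itparagraph{Question 2: Which demands can the market handle?}
The analysis in \cite{deng} needs the payment $pD(p)$ of each agent to be bounded and nondecreasing in the price $p$. The second condition says that demand has elasticity at most $1$. It excludes, for example, a team that spends less when prices are high because it can postpone its jobs. The condition is what makes budgets descend, and the proofs of existence, uniqueness and convergence all rely on it.

\subsection{Contributions}

We answer both questions. An overview of the proofs follows the model, in Section~\ref{ssec:overview}. Below, $N$ is the number of agent-resource pairs and $k$ is the height of the tree.

\bfparagraph{Computation in polynomial time.}
We compute an allocation within $\e$ of the equilibrium allocation, together with prices, flows and conversions that clear every local market up to $\e$. The running time is polynomial in the input size and $\log(1/\e)$ (Theorem~\ref{thm:main}). Each demand function is evaluated $O(N^2\log(NL/\e))$ times, where $L$ measures the bit length of the relevant prices. Markets with zero prices need no preprocessing. The algorithm uses the ellipsoid method, and we make no claim about its speed in practice.

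\bfparagraph{Existence and uniqueness for elastic demands.}
The algorithm and the uniqueness of the allocation hold for all demands of elasticity at most $2+2/k$, with bounded or unbounded payments. This allows elasticity $2$ on every tree, and elasticity $3$ on the three-level hierarchy in the data of \cite{deng}. Existence needs no bound on the elasticity (Theorem~\ref{thm:existence}).

\bfparagraph{The threshold is exact.}
For every $k\ge1$ and every $\eta>2+2/k$, there are markets of height $k$ and elasticity at most $\eta$ with more than one equilibrium allocation. Approximating an equilibrium in this class is PPAD-hard (Theorem~\ref{thm:hard}). So uniqueness and, unless PPAD has polynomial-time algorithms, tractability end at the same point for every height.

\subsection{Related Work}

The closest work is \cite{deng}. We take from it the model, the notion of effective uniqueness, and three observations: prices fall along the tree, flows can be expressed through prices, and conversions act as dual variables. It solves one convex program per agent inside an outer iteration, and remarks that a single program of Eisenberg--Gale type seems to be unavailable. Sivan et al.\ \cite{sivan} describe the deployed system, with guarantees for the case without conversions.

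In logarithmic coordinates, the Budget Descent update of \cite{deng} is nonexpansive in the $\ell_\infty$ norm. The fastest algorithm we know of for fixed points of general maps of this kind, by Soleymani and Farina \cite{sf}, takes quasipolynomial time. Fan and Kim \cite{fk} obtain polynomial time for each fixed $\ell_p$ norm with $p<\infty$. We use neither result.

Our algorithm instead follows the classical route through monotone operators \cite{minty}. We solve a variational inequality with the accuracy certificates of Nemirovski, Onn and Rothblum \cite{nor}; see \cite{afsz} for a recent extension beyond monotone operators. Codenotti, Pemmaraju and Varadarajan \cite{cpv} applied the ellipsoid method to exchange markets with gross substitutes. The idea that a numerical bound on preferences makes demand monotone goes back to Mitjushin and Polterovich \cite{mp}. What is new here is that the org-chart market is monotone, in a quantitative form that controls allocations.

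On the hardness side, Chen, Paparas and Yannakakis \cite{cpy} and Rubinstein \cite{rub} showed that non-monotonicity makes exchange markets PPAD-hard. Hajiaghayi and Mahdavi \cite{hm} found a threshold for network Cournot games with the same two sides as ours, monotonicity below and hardness above. We reduce from the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and Melissourgos \cite{dfhm}.

\section{Model of the Hierarchical Market}\label{sec:model}

\bfparagraph{Notation.}
We write $z(A)=\sum_{v\in A}z_v$ and $t_+=\max\{t,0\}$. For a function $\lambda$ on the edges of a directed graph, $\partial\lambda(v)$ is its total on the edges leaving $v$ minus its total on the edges entering $v$.

\bfparagraph{Instance Description.}
An instance has a rooted tree $\mathcal T$ of $n$ agents and a directed, weakly connected \emph{conversion graph} $\mathcal C$ on $m$ resources. The parent of agent $i$ is $\pi(i)$. The root has depth $0$, and every agent has depth at most $k$, where $k\ge1$.

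A \emph{node} is an agent-resource pair $v=(i,r)$, and $V$ is the set of all $N=nm$ nodes. If $i$ is the root, $v$ is a \emph{root node}. Otherwise we put $\pi(v)=(\pi(i),r)$ and draw a \emph{tree edge} from $\pi(v)$ to $v$. For each agent $i$ and each $(r,r')\in\mathcal C$ we draw a \emph{conversion edge} from $(i,r)$ to $(i,r')$. The set $\sub(w)$ consists of $w$ and the nodes reachable from it along tree edges. Each node $v$ has a supply $s_v\ge0$ and a demand function $D_v:(0,\infty)\to[0,\infty)$, and $D_v(0)$ denotes its limit at $0$. The total supply is positive.

\begin{assumption}\label{ass:standing}
Throughout the paper: (a) every $D_v$ is continuous and nonincreasing, and tends to $0$ as $p\to\infty$; (b) every resource for which some agent has a nonzero demand function can be obtained, by zero or more conversions, from a resource with positive supply at the root.
\end{assumption}

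Part (a) is weaker than the assumption on demands in \cite{deng}. A condition like (b) is needed for existence, there as well as here: a child with demand $1/p$ cannot spend its credit at a root that has nothing to sell.

\begin{definition}[Elasticity]
A demand $D$ has \emph{elasticity at most $\eta$} if $p^\eta D(p)$ is nondecreasing. Equivalently, either $D\equiv0$, or $D$ is positive and $u\mapsto\ln D(e^u)$ is $\eta$-Lipschitz.
\end{definition}

\subsection{Solution Concept}

A solution consists of prices $p_v\ge0$, flows $f_v\ge0$ on the tree edges $(\pi(v),v)$, and conversions $c_e\ge0$ on the conversion edges. We set $f_v=0$ at root nodes. The \emph{allocation}, \emph{sales} and \emph{imbalance} of node $v$ are
\[
x_v=D_v(p_v),\qquad y_v=x_v+\sum_{w:\,\pi(w)=v}f_w,\qquad \Delta_v=y_v-f_v+\partial c(v)-s_v .
\]
The solution is \emph{feasible}, or an \emph{equilibrium}, if it satisfies the three axioms of \cite{deng}:
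\begin{enumerate}
\item \textbf{(Flow Conservation)} $\Delta_v\le0$ for every $v$, with equality if $p_v>0$.
\item \textbf{(Money Conservation)} $p_vy_v=p_{\pi(v)}f_v$ for every non-root node $v$.
\item \textbf{(Conversion Complementarity)} $p_v\ge p_w$ for every conversion edge $e=(v,w)$, with equality if $c_e>0$.
\end{enumerate}
A feasible solution is \emph{effectively unique} if all feasible solutions have the same allocation.

Exact solutions can be irrational. Take one resource and a path of three agents, with supplies $1,1,0$ and demands $1/p$, $1/p$, $\min\{1,2/p\}$. The equilibrium prices are $2+\sqrt2$, $\sqrt2$, $\sqrt2$, and the middle agent receives $1/\sqrt2$. We therefore relax one axiom.

\begin{definition}[Approximate feasibility]
A solution is \emph{$\e$-feasible} if it satisfies Money Conservation and Conversion Complementarity exactly, $\Delta_v\le\e$ for every $v$, and $\Delta_v\ge-\e$ whenever $p_v>0$.
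\end{definition}

\subsection{Technical Overview}\label{ssec:overview}

\bfparagraph{One Variational Inequality.}
Money Conservation forces each node to draw its allocation from its ancestors, in proportions that depend only on price ratios. This defines an excess supply $F(u)$ as a function of the log prices $u$. Equilibria correspond to solutions of the variational inequality for $F$ on the cone of prices that fall along every edge.

\bfparagraph{Why $2+2/k$.}
The operator $F$ is a sum of one term per node, so we can check monotonicity on a single chain of ancestors. The worst perturbation raises the log price by $1$ at the root, lowers it by $1$ at depth $k$, and is linear in between. The buyer's elasticity $\eta$ then contributes $-\eta$ to the relevant quadratic form, while the shift of purchases between levels contributes $2+2/k$.

\bfparagraph{From Prices to Allocations.}
Prices need not be unique, so $F$ is not strongly monotone. We show instead that $\ip{F(u)-F(u')}{u-u'}$ dominates the cubes of the changes in allocation. It follows that any two approximate solutions have nearly the same allocation. This gives both uniqueness and the error bound.

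\bfparagraph{Hardness.}
Conversions can tie together the prices of two resources at one chosen agent. We tie two resources so that one meets the worst perturbation from top to bottom, and the other from bottom to top. Above the threshold this pair amplifies price changes, and we build logic gates from it.

\subsection{Reducing the problem to a variational inequality}

We make four simplifications. Omitted proofs are in Appendix~\ref{app:model}.

\bfparagraph{Bounding the demands.}
The axioms are invariant under a change of the unit of quantity. Except in Section~\ref{sec:hard}, we scale so that $s(V)=1/2$. Since $\Delta(V)=x(V)-s(V)$, an $\e$-feasible solution with $\e\le1/(4N)$ has $x(V)<1$. Replacing each $D_v$ by $\min\{D_v,1\}$ therefore preserves the set of these solutions. It also preserves any bound on the elasticity. So we assume $D_v\le1$.

\bfparagraph{Ordering the prices.}
Prices are \emph{ordered} if $p_v\ge p_w$ on every edge $(v,w)$ of either kind, and an edge is \emph{tight} if $p_v=p_w$. Let $\K\subseteq\R^V$ be the convex cone of vectors $u$ for which $p=e^u$ is ordered.

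\begin{lemma}\label{lem:order}
If the demands have bounded elasticity, then for every feasible solution there is one with ordered prices and the same allocation.
\end{lemma}

\bfparagraph{Removing the flows.}
By induction from the leaves, Money Conservation is equivalent to
\begin{equation}\label{eq:money}
p_wy_w=p_{\pi(w)}f_w=\beta_w,\qquad\text{where }\beta_w=\sum_{v\in\sub(w)}p_vx_v ,
\end{equation}
with the middle term omitted at root nodes. For ordered prices with $p_v>0$, define $\theta^v\in\R^V$ by
\[
\theta^v_w=\frac{p_v}{p_w}-\frac{p_v}{p_{\pi(w)}}\quad\text{if }v\in\sub(w),\qquad \theta^v_w=0\quad\text{otherwise},
\]
where $1/p_{\pi(w)}=0$ at root nodes. The entries are nonnegative and telescope, so $\theta^v$ is a probability vector.

Let $H$ be a set of nodes with positive prices that no edge enters, and let $o_v$ be the total flow from $v\in H$ to its children outside $H$. For $w\in H$, \eqref{eq:money} gives $\beta_w=\sum_{v\in\sub(w)\cap H}p_v(x_v+o_v)$. Hence
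\begin{equation}\label{eq:shares}
y-f=\sum_{v\in H}(x_v+o_v)\,\theta^v\qquad\text{on }H .
\end{equation}
For $u\in\K$ and $p=e^u$, we define
\[
X^v(u)=D_v(p_v)\,\theta^v,\qquad X(u)=\sum_{v\in V}X^v(u),\qquad F(u)=s-X(u).
\]
If the flows are given by \eqref{eq:money}, then $\Delta=\partial c-F(u)$. Also $X_w(u)\le\sum_{v\in\sub(w)}D_v(p_v)p_v/p_w$. Splitting this sum according to whether $u_v\le T$ shows that
\begin{equation}\label{eq:high}
u_w\ge2T\quad\Longrightarrow\quad X_w(u)\le N\chi(T),\qquad\text{where }\chi(T)=\max\bigl\{e^{-T},\ \max_vD_v(e^T)\bigr\}.
\end{equation}

\bfparagraph{Turning multipliers into conversions.}
A variational inequality on $\K$ has a multiplier for every edge, but only those on conversion edges have a meaning in the market. The next lemma removes the others. In it, $\alpha$ stands for unsold supply and $g$ for an error.

\begin{lemma}\label{lem:reroute}
Let $u\in\K$, and let $G$ be a set of nodes that no tight edge enters or leaves. Suppose that $F(u)=\partial\lambda+\alpha+g$, where $\lambda\ge0$ is supported on tight edges and $\alpha\ge0$ on $G$. Then $F(u)=\partial c+\alpha'+g'$, where $0\le c\le s(V)$ is supported on tight conversion edges, $\alpha'\ge0$ is supported on $G$, and $\|g'\|_1\le\|g\|_1$.
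\end{lemma}

Solving the variational inequality on larger and larger boxes now gives existence.

\begin{theorem}\label{thm:existence}
Every instance satisfying Assumption~\ref{ass:standing} has a feasible solution.
\end{theorem}

\section{Demands of Elasticity at Most \texorpdfstring{$2+2/k$}{2+2/k}}\label{sec:easy}

In this section every demand has elasticity at most $2+2/k$. Note that $2+2/k\le4$.

For the algorithm, the supplies are rational, and an oracle evaluates each $D_v$ at a rational price to any requested number of bits. Since the output includes prices, some bound on their range is needed. We are given an integer $L\ge1$ such that, for all nodes $v$ and integers $b\ge1$,
\begin{equation}\label{eq:range}
D_v(e^{Lb})\le2^{-b}\qquad\text{and}\qquad D_v(0)-D_v(e^{-Lb})\le2^{-b}.
\end{equation}
For the capped harmonic demands $\min\{d,B/p\}$ that motivate \cite{deng}, one can take $L$ linear in the bit length of the input. Remark~\ref{rem:range} covers the other demands considered there.

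\begin{theorem}\label{thm:main}
Suppose that every demand has elasticity at most $2+2/k$.
\begin{enumerate}[label=(\roman*)]
\item A feasible solution exists and is effectively unique. Call its allocation $x^*$.
\item For $0<\e\le1/(4N)$, a deterministic algorithm computes an $\e$-feasible solution whose allocation satisfies $\|x-x^*\|_1\le\e$. It evaluates each demand $O(N^2\log(NL/\e))$ times, and runs in time polynomial in $N$, $L$, $\log(1/\e)$ and the bit length of the supplies.
\end{enumerate}
\end{theorem}

Flows out of a node with a positive price are determined by the prices through \eqref{eq:money}, and are returned in that form. All other flows, and all prices and conversions, are rational.

The theorem rests on the following inequality. It involves only the prices of $v$ and its ancestors.

\begin{lemma}\label{lem:key}
Let $v_0,\dots,v_j=v$ be the path of tree edges from a root node to $v$. Let $u,u'$ be log prices that are nonincreasing along this path, and put $\delta=|D_v(e^{u_v})-D_v(e^{u'_v})|$. Then
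\[
\ip{X^v(u')-X^v(u)}{u-u'}\ \ge\ \frac{\delta^3}{2^{10}k^2}.
\]
In particular $F$ is monotone: $\ip{F(u)-F(u')}{u-u'}\ge0$ for all $u,u'\in\K$.
\end{lemma}

\begin{proof}
We may assume $D_v>0$. Index the path by $0,\dots,j$, where $j\le k$. Let $h=u-u'$ and $u(t)=u'+th$ for $t\in[0,1]$. Along this segment put
\[
d=D_v(e^{u_j(t)}),\qquad \rho_l=e^{u_j(t)-u_l(t)},\qquad \theta_l=\rho_l-\rho_{l-1}\ge0\quad(\rho_{-1}=0),\qquad \Phi=-d\sum_{i=0}^j\theta_ih_i .
\]
The left side of the claim is $\Phi(1)-\Phi(0)$. These functions are Lipschitz in $t$, and almost everywhere $\dot d=-\eta h_jd$ for some $\eta=\eta(t)\in[0,2+2/k]$.

\itparagraph{The derivative.}
Let $a_l=h_{l+1}-h_l$. Summation by parts gives $\sum_i\theta_ih_i=h_j-\sum_{l<j}\rho_la_l$. Since $\dot\rho_l=(h_j-h_l)\rho_l$ and $\rho_l=\sum_{i\le l}\theta_i$,
\[
-\frac{\mathrm d}{\mathrm dt}\sum_i\theta_ih_i=\sum_i\theta_i\sum_{l=i}^{j-1}(h_j-h_l)a_l=\frac12\sum_i\theta_i\Bigl[(h_j-h_i)^2+\sum_{l=i}^{j-1}a_l^2\Bigr].
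\]
Therefore $\dot\Phi=d\sum_i\theta_iQ_i$, where
\[
Q_i=\eta h_ih_j+\frac12(h_j-h_i)^2+\frac12\sum_{l=i}^{j-1}a_l^2 .
\]
We have $Q_j=\eta h_j^2$. For $i<j$, Cauchy--Schwarz gives $\sum_{l=i}^{j-1}a_l^2\ge(h_j-h_i)^2/(j-i)$, so
\begin{equation}\label{eq:Q}
Q_i\ \ge\ \frac\eta4(h_i+h_j)^2+\frac14\Bigl(2+\frac2{j-i}-\eta\Bigr)(h_i-h_j)^2\ \ge\ 0 .
\end{equation}
This proves the lemma when $\delta=0$. Assume from now on that $\delta>0$.

\itparagraph{A lower bound on the derivative.}
If $1\le i<j$, then $2+\frac2{j-i}-\eta\ge\frac2{k-1}-\frac2k\ge\frac\eta{2k^2}$. So \eqref{eq:Q} and the value of $Q_j$ give
\[
Q_i\ge\frac{\eta h_j^2}{4k^2}\qquad\text{for all }i\ge1 .
\]
The same bound holds for $i=0$ if $h_0h_j\ge0$. Suppose instead that $h_0h_j<0$. The affine function $u_0(t)-u_j(t)$ is nonnegative on $[0,1]$, and its slope has absolute value at least $|h_j|$. It is therefore at least $\ell(t)=|h_j|\min\{t,1-t\}$, so $\sum_{i\ge1}\theta_i=1-\rho_0\ge1-e^{-\ell(t)}$. In both cases,
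\begin{equation}\label{eq:dotPhi}
\dot\Phi\ \ge\ \bigl(1-e^{-\ell(t)}\bigr)\,\frac{|h_j|}{4k^2}\,|\dot d| .
\end{equation}

\itparagraph{Integration.}
We have $\int_0^1|\dot d|=\delta\le1$ and $|\dot d|\le4|h_j|$, so $|h_j|\ge\delta/4$. The set where $\ell(t)<\delta/16$ has length at most $\delta/(8|h_j|)$, and contributes at most $\delta/2$ to $\int|\dot d|$. Elsewhere $1-e^{-\ell(t)}\ge\delta/32$. Integrating \eqref{eq:dotPhi} gives $\Phi(1)-\Phi(0)\ge\frac\delta{32}\cdot\frac\delta{16k^2}\cdot\frac\delta2$.
\end{proof}

\subsection{Stability and Uniqueness of the Allocation}

We next compare two approximate solutions. Nodes with a zero price have no logarithm, and we handle them by counting supply.

\begin{lemma}\label{lem:stable}
Let $0\le\e\le1$ and $R\ge1$. Consider two $\e$-feasible solutions with ordered prices, whose positive prices lie in $[e^{-R},e^R]$. Their allocations satisfy $\|x-x'\|_1\le28N(k^2R\e)^{1/3}$.
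\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the sets of nodes with price zero in the first and second solution. No edge leaves $G$ or $G'$. In either solution, an edge from a positive price to a zero price carries nothing, by Money Conservation or Conversion Complementarity. Put $A=G'\setminus G$ and $H=V\setminus(G\cup G')$. On $G\cap G'$ the allocations agree.

\itparagraph{Nodes with one zero price.}
Every edge leaving $A$ ends in $G$, and carries nothing in the first solution. If $I$ is the total of the flows and conversions entering $A$ in that solution, then $x(A)\ge s(A)+I-N\e$. Every edge entering $A$ starts in $H$, and carries nothing in the second solution. So $x'(A)\le s(A)+N\e$. Since $x'_v=D_v(0)\ge x_v$ on $A$, we get
\[
I+\sum_{v\in A}|x_v-x'_v|\le2N\e .
\]
In the first solution, $I$ is also the total that leaves $H$. The symmetric statements hold for $G\setminus G'$.

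\itparagraph{Nodes with two positive prices.}
No edge enters $H$. Let $u,u'\in\R^H$ be the two vectors of log prices, and let $c_H$ be the conversions of the first solution inside $H$. By \eqref{eq:shares},
\[
s-\sum_{v\in H}X^v(u)=\partial c_H+g\quad\text{on }H,\qquad\text{where }\|g\|_1\le I+N\e\le3N\e .
\]
An edge $(v,w)$ in the support of $c_H$ has $u_v=u_w$ and $u'_v\ge u'_w$. So $\ip{\partial c_H}{u-u'}\le0$, and
\[
\Bigl\langle s-\sum_{v\in H}X^v(u),\ u-u'\Bigr\rangle\le6NR\e .
\]
Adding the symmetric inequality and applying Lemma~\ref{lem:key} gives $\sum_{v\in H}|x_v-x'_v|^3\le12\cdot2^{10}k^2NR\e$. By H\"older's inequality, $\sum_{v\in H}|x_v-x'_v|\le24N(k^2R\e)^{1/3}$. The nodes outside $H$ add at most $4N\e$.
\end{proof}

Theorem~\ref{thm:main}(i) follows from Theorem~\ref{thm:existence}, Lemma~\ref{lem:order}, and Lemma~\ref{lem:stable} with $\e=0$.

\subsection{The Algorithm and Its Running Time}

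Since $F$ is monotone and Lipschitz, the ellipsoid method solves its variational inequality to high accuracy. The argument is that of \cite{nor}, followed by Minty's. We give the details in Appendix~\ref{app:ellipsoid}.

\begin{lemma}\label{lem:ellipsoid}
Let $R\ge1$ be an integer, let $\delta\in(0,1)$ be rational, and let $P=\K\cap[-R,R]^V$. One can compute a rational $\bar u\in P$ such that $\ip{F(\bar u)}{\bar u-z}\le\delta$ for all $z\in P$. This takes $O(N^2\log(2NR/\delta))$ approximate evaluations of $F$, and time polynomial in $N$, $R$ and the bit lengths of $\delta$ and $s$.
\end{lemma}

Algorithm~\ref{alg:main} rounds $\bar u$ so that two of the three axioms hold exactly. It makes nearly equal prices equal, and sets very small prices to zero.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Log-Price Algorithm}\label{alg:main}
\KwIn{An instance, the parameter $L$, and an integer $b$ with $2^b\ge33N^3$}
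Set $\xi=2^{-b}$, $T=Lb+2$ and $R=(N+3)T$. Compute $\bar u$ by Lemma~\ref{lem:ellipsoid} with $\delta=\xi^2$.\;
Sort the coordinates of $\bar u$, and cut the list wherever neighbors differ by more than $\xi$. Give each block one rational price, whose logarithm is within $\xi/3$ of the least coordinate of the block. Call these prices $e^u$.\;
Find $j\in\{1,\dots,N+1\}$ such that no $\bar u_v$ lies in $(-(j+1)T,-jT]$. Let $G=\{v:\bar u_v\le-jT\}$.\;
Compute a rational $\tilde F$ with $\|\tilde F-F(u)\|_1\le\xi/2$. By linear programming, minimize $\|\tilde F-\partial c-\alpha\|_1$ over $c\ge0$ on tight conversion edges and $\alpha\ge0$ on $G$.\;
On tree edges inside $G$, fix nonnegative rational flows within $\xi/N$ of those given by \eqref{eq:money} at prices $e^u$. Then set the prices in $G$ to $0$, and define the other flows by \eqref{eq:money}.\;
\Return these prices and flows, and the conversions $c$\;
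\end{algorithm}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:main} returns a $33N^3\xi$-feasible solution with ordered prices. Its positive prices lie in $[e^{-R-1},e^{R+1}]$.
\end{lemma}

\begin{proof}
Line 2 preserves order, so $u\in\K$, and $\|u-\bar u\|_\infty\le N\xi\le1$. The index $j$ exists by pigeonhole. We have
\begin{equation}\label{eq:gap}
u_v\le-Lb\quad\text{and}\quad u_w-u_v\ge Lb\qquad\text{for }v\in G,\ w\notin G .
\end{equation}
So no edge leaves $G$ and no tight edge enters it. The final prices are therefore ordered, and they satisfy Conversion Complementarity and Money Conservation. It remains to bound the imbalances.

By linear programming duality, $F(\bar u)=\partial\lambda+\alpha-\omega$. Here $\lambda,\alpha,\omega\ge0$ are multipliers for the edge constraints, the lower bounds and the upper bounds of $P$, and the sum of multiplier times slack at $\bar u$ is at most $\xi^2$. Delete the multipliers whose slack exceeds $\xi$; their total is at most $\xi$. Now $\lambda$ is supported on edges that are tight for $u$, $\alpha$ on $G$, and $\omega$ on $U=\{v:u_v\ge2T\}$. By the Lipschitz bound \eqref{eq:lip},
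\[
F(u)=\partial\lambda+\alpha-\omega+g,\qquad\|g\|_1\le2\xi+12N^3\xi\le14N^3\xi .
\]
No tight edge enters or leaves $U$. Summing over $U$ and using \eqref{eq:high} and \eqref{eq:range}, we get $\omega(U)\le X(U)+\|g\|_1\le15N^3\xi$. We apply Lemma~\ref{lem:reroute} with error $g-\omega$. It shows that the pair $(c,\alpha)$ found in line 4 satisfies $\|F(u)-\partial c-\alpha\|_1\le30N^3\xi$. So at prices $e^u$, with flows given by \eqref{eq:money}, the imbalance is within $30N^3\xi$ of $-\alpha$.

Line 5 sets the flows entering $G$ to zero. By \eqref{eq:money} and \eqref{eq:gap}, such a flow $f_v$ was at most $|\sub(v)|\,\xi$. These subtrees are disjoint, so the total is at most $N\xi$. By \eqref{eq:shares} with $H=V\setminus G$, imbalances outside $G$ change by at most $N\xi$. A node in $G$ loses at most $N\xi$ of inflow. Its demand rises by at most $\xi$, by \eqref{eq:range}, and rounding the flows costs it at most $\xi$. Since $\alpha\ge0$ vanishes outside $G$, the lemma follows.
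\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $x^{(b)}$ be the allocation that Algorithm~\ref{alg:main} returns with parameter $b$. We may assume $k\le N$. Since $R=O(NLb)$, Lemmas~\ref{lem:stable} and~\ref{lem:round} give
\[
\|x^{(b)}-x^{(b+1)}\|_1=O\bigl(N^3(Lb2^{-b})^{1/3}\bigr).
\]
Fix a feasible solution with ordered prices. For large $b$ its positive prices lie in $[e^{-R},e^R]$, so the same lemmas show that $x^{(b)}\to x^*$. Summing the series gives $\|x^{(b)}-x^*\|_1=O(N^3(Lb2^{-b})^{1/3})$, with an absolute constant. Hence $b=O(\log(NL/\e))$ suffices. The prices have $O(R+b)$ bits, so lines 2--5 take polynomial time. Lemma~\ref{lem:ellipsoid} bounds the cost of line 1.
\end{proof}

\begin{remark}[The parameter $L$]\label{rem:range}
In the setting of \cite[Section 4]{deng}, payments are at most some $B$ and there is a feasible solution with least price $p_{\min}>0$. Replace each $D_v(p)$ by $D_v(\max\{p,p_0\})$, for any $p_0\le p_{\min}$. That solution stays feasible, so $x^*$ does not change. Now \eqref{eq:range} holds once $L\ge1+\ln\max\{1,B,1/p_0\}$. Our running time for approximating $x^*$ thus depends only on the logarithms of these quantities.
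\end{remark}

\begin{remark}[Budget Descent is not polynomial]\label{rem:slow}
Take one resource, a root with supply $1$, and two children with demands $\min\{1-2\e,1/p\}$ and $\e^2/p$, where $\e\le1/4$. In equilibrium the second child receives $2\e$. Budget Descent starts from the largest possible payments and repeatedly replaces them by the payments at the current price. Here its prices are $p_0=1+\e^2$ and $p_{t+1}=\min\{(1-2\e)p_t,1\}+\e^2$, so $p_t\ge(1-2\e)^t$. Error at most $\e$ requires $p_t\le\e$, and hence $t=\Omega(\e^{-1}\log\e^{-1})$. The perturbation of the demands used in \cite{deng} only raises these prices.
\end{remark}

\section{General Demands}\label{sec:hard}

We now show that the bound $2+2/k$ cannot be raised, for any $k$. Quantities are not rescaled or truncated in this section.

\begin{theorem}\label{thm:hard}
Fix $k\ge1$ and $\eta>2+2/k$. Consider instances in which $\mathcal T$ is a path of $k+1$ agents, only the last agent has demands, and each demand has elasticity at most $\eta$ and a bounded, rational, piecewise linear payment function $pD(p)$.
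\begin{enumerate}[label=(\roman*)]
\item Some such instance has two feasible solutions with different allocations.
\item For some constant $\e>0$, it is PPAD-hard to find an $\e$-feasible solution. It is also PPAD-hard to find a vector within $\e$, in every coordinate, of the allocation of a feasible solution. This holds even if all supplies and demand functions come from a fixed finite list.
\end{enumerate}
\end{theorem}

After scaling to $s(V)=1/2$, these instances have $L=O(\log N)$ and are hard at accuracy $\Omega(1/N)$. So the hardness applies in the input model of Theorem~\ref{thm:main}.

Put $\kappa=1+1/k$. Since $\eta>2\kappa$, we can fix a rational $\gamma\in(1,2]$ with $\kappa(1+\gamma)<\eta$. Let $[z]_M$ denote the point of $[-M,M]$ nearest to $z$. The proof passes through the following intermediate system.

\begin{definition}[Strand network]
A \emph{strand network} has finitely many \emph{sites} and \emph{strands}. A strand $r$ has a weight $w_r>0$, a route $(a^r_0,\dots,a^r_k)$ of sites, and a \emph{response} $\phi_r:\R\to[-4,4]$. The response is continuous and piecewise linear, with slopes in $[1-\kappa(1+\gamma),\,1/2]$, and with slope $0$ outside $[-2,2]$. Given a value $z_a$ at each site, strand $r$ contributes
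\[
w_r\bigl(z_{a^r_0}-\phi_r(z_{a^r_k})\bigr)\ \text{ to site }a^r_0,\qquad
w_r\bigl(z_{a^r_i}-z_{a^r_{i-1}}\bigr)\ \text{ to site }a^r_i\quad(1\le i\le k).
\]
The vector $z$ is \emph{$\delta$-balanced} if the contributions to each site sum to a number in $[-\delta,\delta]$. A \emph{ground strand} at $a$ has route $(a,\dots,a)$ and response $0$; it contributes $w_rz_a$.
\end{definition}

In our networks, each site lies on a bounded number of strands, and the weights and responses come from a fixed finite list with rational data. Constants may depend on this bound, this list, $k$ and $\eta$, but not on the size of the network.

\subsection{From Strand Networks to Markets}

The market has a large rational parameter $\Lambda$ and a small rational parameter $\tau$. First add to each site $a$ an \emph{anchor}: an extra strand with weight $\Lambda$, route $(a,\dots,a)$ and response $[z]_4$. Anchors are exempt from the restrictions on slopes. Put $\sigma=12\tau$ and $\bar q_i=1+i\sigma$. The agents are $0,\dots,k$, in a path with root $0$. There are three kinds of resources.
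\begin{enumerate}
\item \textbf{Strands.} Each strand $r$ is a resource with no supply. Only agent $k$ demands it, with
\[
D^r(p)=\frac{w_r}{p}\bigl(1+\tau\phi_r(t)\bigr),\qquad\text{where }t=\frac{\bar q_kp-1}{\tau}.
\]
\item \textbf{Hubs.} For each site $a$ and each $i\in\{0,\dots,k\}$, a resource $\mathsf h(a,i)$ converts into every strand $r$ with $a^r_i=a$. Let $W_{a,i}$ be the total weight of these strands. Nobody demands the hub, and only agent $i$ has a supply of it. That supply is $W_{a,0}$ if $i=0$, and $\sigma W_{a,i}$ otherwise.
\item \textbf{A connector.} One resource with no supply or demand converts into every strand. Its only purpose is to make $\mathcal C$ weakly connected.
\end{enumerate}

\begin{lemma}\label{lem:market}
For every $\delta>0$ there is $\Lambda$ such that the following holds for all sufficiently small $\tau$. The market satisfies Assumption~\ref{ass:standing}, and its demands have elasticity at most $\eta$. For every $\tau^2$-feasible solution there is a $\delta$-balanced vector $z$, with $\|z\|_\infty\le5$, such that agent $k$ prices each strand $r$ at $1/(\bar q_k-\tau z_{a^r_k})$.
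\end{lemma}

\begin{proof}
In this proof, constants in $O(\cdot)$ may depend on $\Lambda$ but not on $\tau$. Away from breakpoints,
\[
-\frac{\mathrm d\ln D^r}{\mathrm d\ln p}=1-\phi_r'(t)\,\frac{1+\tau t}{1+\tau\phi_r(t)} .
\]
For an anchor this is $0$ or $1$. For other strands it lies in $[\frac12-O(\tau),\,\kappa(1+\gamma)+O(\tau)]\subseteq[0,\eta]$. The root can obtain each strand $r$ from its supply of $\mathsf h(a^r_0,0)$. This proves the first assertion.

Fix a $\tau^2$-feasible solution. Since $D^r(0)=\infty$, agent $k$ has a positive price for strand $r$. Let $t_r$ be the corresponding value of $t$, so that the payment is $E_r=w_r(1+\tau\phi_r(t_r))>0$. By \eqref{eq:money}, all prices of strands are positive. By Conversion Complementarity, so are all other prices. Then \eqref{eq:money} shows that hubs and the connector have no flows. At an agent where such a resource has no supply, at most $\tau^2$ of it is converted.

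Let $q^r_i$ be the reciprocal of the price of strand $r$ at agent $i$, and put $q^r_{-1}=0$. Fix $a$ and $i$, and let $r$ range over the strands with $a^r_i=a$. At agent $i$, let $q$ be the reciprocal price of $\mathsf h(a,i)$, and $c_r$ the amount of it converted into $r$. Flow Conservation gives $c_r=E_r(q^r_i-q^r_{i-1})+O(\tau^2)$. Moreover $q\le q^r_i$, with equality if $c_r>0$. Whether or not $c_r$ is positive, it follows that
\begin{equation}\label{eq:hub}
c_r=E_r(q-q^r_{i-1})_++O(\tau^2),\qquad\text{while}\qquad
\sum_rc_r=\begin{cases}W_{a,0}+O(\tau^2)&i=0,\\ \sigma W_{a,i}+O(\tau^2)&i\ge1.\end{cases}
\end{equation}

\itparagraph{Each hub ties its strands together.}
Write $q=\bar q_i-\tau h_{a,i}$. We show by induction on $i$, for all sites at once, that $q^r_i=q$ for all these strands and that $|h_{a,i}|\le4+O(\tau)\le5$.

For $i=0$, \eqref{eq:hub} gives $q=1+O(\tau)$, so every $c_r$ is positive and $q^r_0=q$. Expanding $q\sum_rE_r=W_{a,0}+O(\tau^2)$ gives
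\begin{equation}\label{eq:level0}
\sum_{r:\,a^r_0=a}w_r\bigl(h_{a,0}-\phi_r(t_r)\bigr)=O(\tau),
\end{equation}
and so $|h_{a,0}|\le4+O(\tau)$. For $i\ge1$, \eqref{eq:hub} shows that some $r$ has $q-q^r_{i-1}\ge12\tau-O(\tau^2)$. By induction, the numbers $q^r_{i-1}$ differ by at most $10\tau$. So every $r$ has $q-q^r_{i-1}\ge2\tau-O(\tau^2)$, which gives $c_r>0$ and $q^r_i=q$. Now $q-q^r_{i-1}=\sigma-\tau(h_{a,i}-h_{a^r_{i-1},i-1})$, and \eqref{eq:hub} becomes $\sum_rE_r(h_{a,i}-h_{a^r_{i-1},i-1})=O(\tau)$. This gives the bound on $h_{a,i}$, and then
\begin{equation}\label{eq:leveli}
\sum_{r:\,a^r_i=a}w_r\bigl(h_{a,i}-h_{a^r_{i-1},i-1}\bigr)=O(\tau).
\end{equation}

\itparagraph{Each anchor ties the levels together.}
Set $z_a=h_{a,k}$. The definition of $t_r$ gives
\begin{equation}\label{eq:t}
t_r=z_{a^r_k}+O(\tau).
\end{equation}
The anchor of $a$ contributes $\Lambda(h_{a,i}-h_{a,i-1})$ to \eqref{eq:leveli}. The other terms are bounded independently of $\Lambda$. Hence $|h_{a,i}-z_a|\le C/\Lambda+O(\tau)$, with $C$ independent of $\Lambda$. Since $|z_a|\le4+O(\tau)$, the anchor contributes $\Lambda(h_{a,0}-h_{a,k})+O(\tau)$ to \eqref{eq:level0}.

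Add \eqref{eq:level0} and the $k$ equations \eqref{eq:leveli} for site $a$. The anchor's terms cancel up to $O(\tau)$. The others are the contributions of the original strands at $z$, up to $C'/\Lambda+O(\tau)$ with $C'$ independent of $\Lambda$. It remains to choose $\Lambda$ large, and then $\tau$ small.
\end{proof}

\subsection{From Circuits to Strand Networks}

The next lemma is the only place where we use $\gamma>1$.

\begin{lemma}\label{lem:network}
Fix a finite list of rational, piecewise linear, $4$-Lipschitz functions $\R\to[-1,1]$ with slope $0$ outside $[0,1]$. Take a loopless directed graph with in-degrees and out-degrees at most $2$, and label each arc $(u,v)$ with a function $\psi_{uv}$ from the list. One can build in polynomial time a strand network in which every vertex is a site with a ground strand of weight at least $1$, and which has the following property. If $\delta$ is sufficiently small and $z$ is $\delta$-balanced, then $Z=4z$ satisfies
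\begin{equation}\label{eq:system}
Z_v=\sum_{\text{arcs }(u,v)}\psi_{uv}(Z_u)+O(\delta)\qquad\text{for every vertex }v .
\end{equation}
The label $\psi_{uv}$ affects only the response of one strand. That strand ends at $u$, and its response is $\kappa\psi_{uv}(4z)/32-[z]_2/k$.
\end{lemma}

\begin{proof}
\itparagraph{Links.}
Let $g,\tilde g:\R\to[-1,1]$ be continuous and piecewise linear, with slopes in $[-\gamma,1/2]$ and slope $0$ outside $[-1,1]$. A \emph{link} of weight $w$ between sites $a$ and $\tilde a$, which applies $g$ at $a$ and $\tilde g$ at $\tilde a$, is built as follows. Take a sequence $a=a_0,a_1,\dots,a_k=\tilde a$ whose inner sites are new. Add a strand along it with response $\kappa g(z)-[z]_2/k$, and a strand along its reverse with response $\kappa\tilde g(z)-[z]_2/k$. Both have weight $w/\kappa$. These responses are admissible, since $-\kappa\gamma-1/k=1-\kappa(1+\gamma)$ and $\kappa/2-1/k\le1/2$.

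An inner site receives $(w/\kappa)(2z_{a_i}-z_{a_{i-1}}-z_{a_{i+1}})$. So a $\delta$-balanced vector is linear along the link up to $O(\delta)$, and $z_a-z_{a_1}=(z_a-z_{\tilde a})/k+O(\delta)$. The two strands therefore contribute to $a$ a total of
\begin{equation}\label{eq:link}
w\Bigl(z_a-g(z_{\tilde a})-\frac{z_{\tilde a}-[z_{\tilde a}]_2}{k+1}\Bigr)+O(\delta),
\end{equation}
and symmetrically to $\tilde a$.

\itparagraph{The network.}
For each arc $(u,v)$, add a link of weight $1$ that applies $\psi_{uv}(4z)/32$ at $v$ and $0$ at $u$. At each vertex $v$, add a ground strand of weight $5-\deg(v)\ge1$, where $\deg(v)$ counts arcs in both directions. Finally, join each vertex $v$ to a new site $\hat v$ by a link of weight $w^*=(5-\frac18)/(\gamma-1)$. This link applies $-[\gamma z]_1$ at $v$ and $-[z]_1$ at $\hat v$.

\itparagraph{Balanced vectors.}
Let $M$ be the largest value of $|z_a|$ over the sites $v$ and $\hat v$. By \eqref{eq:link}, each such $z_a$ is within $O(\delta)$ of a weighted average of numbers of absolute value at most $1+(M-2)_+/2$. If $M\ge2$, then $M\le M/2+O(\delta)$, which is impossible for small $\delta$. So $M<2$, and the fraction in \eqref{eq:link} vanishes.

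Balance at $\hat v$ now gives $z_{\hat v}=-[z_v]_1+O(\delta)$. Since $[\gamma[z]_1]_1=[\gamma z]_1$, balance at $v$ gives
\[
\Psi(z_v)=\frac1{32}\sum_{(u,v)}\psi_{uv}(Z_u)+O(\delta),\qquad\text{where }\Psi(z)=(5+w^*)z-w^*[\gamma z]_1 .
\]
By the choice of $w^*$, we have $\Psi(z)=z/8$ on $[-\frac12,\frac12]$, and $\Psi$ has slope at least $1/8$ everywhere. The number $\zeta=\frac14\sum_{(u,v)}\psi_{uv}(Z_u)$ lies in $[-\frac12,\frac12]$. So $\Psi(z_v)=\Psi(\zeta)+O(\delta)$, and $z_v=\zeta+O(\delta)$.
\end{proof}

\subsection{Multiple Allocations and Hardness}

An instance of \textsc{Pure-Circuit} has variables with values in $\{0,1,\bot\}$, each the output of exactly one gate. A gate involves three distinct variables and has one of two types. A \textsf{NOR} gate has two inputs; its output must be $1$ if both are $0$, and must be $0$ if either is $1$. A \textsf{PURIFY} gate has one input and two outputs; at least one output must lie in $\{0,1\}$, and both must equal the input if that lies in $\{0,1\}$.

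\begin{theorem}[{\cite[Theorem 2.1]{dfhm}}]
Finding an assignment that satisfies all gates of a \textsc{Pure-Circuit} instance is PPAD-complete.
\end{theorem}

We may assume that each variable is an input of at most one gate. To arrange this, feed its uses from distinct leaves of a tree of \textsf{PURIFY} gates. A value in $\{0,1\}$ is copied to all leaves, and changing an input to $\bot$ only weakens the constraint of a gate. So a solution of the new instance restricts to a solution of the old one.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\step_{a,b}$ be the function that is $0$ up to $a$, is $1$ from $b$ on, and is linear in between. We use Lemma~\ref{lem:network} with the list
\[
0,\quad1,\quad\step_{1/4,3/4},\quad\tfrac12-\step_{1/4,3/4},\quad\step_{1/4,1/2},\quad\step_{1/2,3/4}.
\]
Choose $\delta$ so that the error in \eqref{eq:system} is at most $1/8$. Then choose $\Lambda$ and a sufficiently small $\tau$ by Lemma~\ref{lem:market}, and put $\e=\tau^2$. The ground strand at a vertex $v$, of weight $w\ge1$, has allocation
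\begin{equation}\label{eq:read}
w(\bar q_k-\tau z_v).
\end{equation}

\itparagraph{Part (i).}
Take two vertices with an arc in each direction. Let $\mathcal M$ be the market in which both arcs are labeled $\step_{1/4,3/4}$. For $j\in\{0,1\}$, let $\mathcal M_j$ be the market in which both are labeled with the constant $j$. By Theorem~\ref{thm:existence}, $\mathcal M_j$ has a feasible solution, and by \eqref{eq:system} it satisfies $|Z_v-j|\le1/8$ at both vertices. The markets $\mathcal M$ and $\mathcal M_j$ differ only in the demands for two strands. For these, \eqref{eq:t} gives $|4t_r-j|\le1/4$, so $\step_{1/4,3/4}(4t_r)=j$. The two markets thus have the same demands at these prices, and the solution is feasible in $\mathcal M$. By \eqref{eq:read}, the solutions for $j=0$ and $j=1$ have different allocations.

\itparagraph{Part (ii).}
Take one vertex for each variable of a \textsc{Pure-Circuit} instance, and an arc from each input of a gate to each of its outputs. Label both arcs of a \textsf{NOR} gate with $\frac12-\step_{1/4,3/4}$. Label the two arcs of a \textsf{PURIFY} gate with $\step_{1/4,1/2}$ and $\step_{1/2,3/4}$. The prices of an $\e$-feasible solution determine $Z$. By \eqref{eq:read}, a vector within $\e$ of the allocation of a feasible solution determines its $Z$ up to $4\tau$. In either case we obtain a vector $Z$ that satisfies \eqref{eq:system} with error at most $1/4$.

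Give variable $v$ the value $0$ if $Z_v\le1/4$, the value $1$ if $Z_v\ge3/4$, and $\bot$ otherwise. At a \textsf{NOR} gate, the sum in \eqref{eq:system} is $1$ if both inputs are $0$, and at most $0$ if either input is $1$. At a \textsf{PURIFY} gate with input $u$, the values $0$ and $1$ are copied. Moreover the first output is $1$ if $Z_u\ge1/2$, and the second output is $0$ if $Z_u\le1/2$. So every gate is satisfied.
\end{proof}

\begin{thebibliography}{DFHM24}

\bibitem[AFSZ25]{afsz}
I.~Anagnostides, G.~Farina, T.~Sandholm, and B.~H. Zhang.
A polynomial-time algorithm for variational inequalities under the Minty condition.
arXiv:2504.03432, 2025.

\bibitem[CPY17]{cpy}
X.~Chen, D.~Paparas, and M.~Yannakakis.
The complexity of non-monotone markets.
\emph{Journal of the ACM} 64(3), 2017.

\bibitem[CPV05]{cpv}
B.~Codenotti, S.~Pemmaraju, and K.~Varadarajan.
On the polynomial time computation of equilibria for certain exchange economies.
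In \emph{SODA}, 2005.

\bibitem[DFHM24]{dfhm}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD.
\emph{Journal of the ACM} 71(5), 2024. arXiv:2209.15149.

\bibitem[Den+26]{deng}
Y.~Deng, G.~Fikioris, C.~Onyeze, R.~Paes Leme, B.~Sivan, and M.~Tiuca.
Resource allocation and conversion along the org chart.
arXiv:2607.22159, 2026.

\bibitem[FK26]{fk}
C.~Fan and J.~Kim.
Polynomial-time fixed-point computation in every fixed $\ell_p$ norm.
arXiv:2612.20066, 2026.

\bibitem[GLS88]{gls}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[HM26]{hm}
M.~Hajiaghayi and M.~Mahdavi.
Sharp complexity thresholds for network Cournot competition.
arXiv:2611.24931, 2026.

\bibitem[HS66]{hs}
P.~Hartman and G.~Stampacchia.
On some non-linear elliptic differential-functional equations.
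\emph{Acta Mathematica} 115, 1966.

\bibitem[Min62]{minty}
G.~J. Minty.
Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Mathematical Journal} 29, 1962.

\bibitem[MP78]{mp}
L.~G. Mitjushin and V.~M. Polterovich.
Criteria for monotonicity of demand functions (in Russian).
\emph{Ekonomika i Matematicheskie Metody} 14, 1978.

\bibitem[NOR10]{nor}
A.~Nemirovski, S.~Onn, and U.~G. Rothblum.
Accuracy certificates for computational problems with convex structure.
\emph{Mathematics of Operations Research} 35(1), 2010.

\bibitem[Rub18]{rub}
A.~Rubinstein.
Inapproximability of Nash equilibrium.
\emph{SIAM Journal on Computing} 47(3), 2018.

\bibitem[Siv+26]{sivan}
B.~Sivan, R.~Paes Leme, M.~Tiuca, I.~McFarlane, V.~Gkatzelis, N.~Mehta, S.~Hassas Yeganeh, V.~Mirrokni, and A.~Vahdat.
Quota Marketplace: Dynamic pricing for efficient allocation of ML training resources.
In \emph{OSDI}, 2026. arXiv:2607.09802.

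\bibitem[SF26]{sf}
A.~Soleymani and G.~Farina.
A quasipolynomial algorithm for $\ell_\infty$ contractions.
arXiv:2610.30122, 2026.

\end{thebibliography}

\appendix

\section{Omitted Proofs of Section \ref{sec:model}}\label{app:model}

\subsection{Ordering the Prices}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $p'_v=\min\{p_w:v\in\sub(w)\}$. These prices are ordered, because $p$ is ordered along the conversion edges of every agent. Let $W=\{v:p_v>p'_v\}$, and let $W_1\subseteq W$ consist of the non-root nodes with $p_v>p_{\pi(v)}$. All prices in $W$ are positive.

If agent $i$ converts $r$ into $r'$, then the two resources have the same price at $i$, and $r'$ is no more expensive than $r$ at each ancestor of $i$. So no conversion leaves $W$ or $W_1$. For $U\in\{W,W_1\}$, summing Flow Conservation gives
\begin{equation}\label{eq:idle}
y(U)-f(U)=s(U)+(\text{total conversion entering }U)\ \ge\ 0 .
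\end{equation}
On $W_1$ we have $y_v=f_v\,p_{\pi(v)}/p_v\le f_v$, strictly unless $f_v=0$. By \eqref{eq:idle}, $y=0$ on $W_1$. Every $v\in W$ lies in $\sub(w)$ for some $w\in W_1$, and \eqref{eq:money} gives $p_vy_v\le p_wy_w=0$. So $y=0$ on $W$. By \eqref{eq:idle} again, $f$ and $s$ vanish on $W$, and no conversion enters $W$. Also $D_v(p_v)=0$ on $W$, so $D_v\equiv0$ there by bounded elasticity.

Delete the conversions inside $W$. No edge that meets $W$ now carries anything, and $W$ has no supply or demand. Replacing $p$ by $p'$, which differs from it only on $W$, therefore preserves the axioms and the allocation.
\end{proof}

\subsection{Removing the Multipliers on Tree Edges}

\begin{proof}[Proof of Lemma~\ref{lem:reroute}]
Split $g=g^+-g^-$ into its positive and negative parts, and write $X=X(u)$. Then $\partial\lambda=(s+g^-)-(X+\alpha+g^+)$. Add a source with two arcs into each node $v$, carrying $s_v$ and $g^-_v$. Add a sink with three arcs from each $v$, carrying $X_v$, $\alpha_v$ and $g^+_v$. Decompose the resulting flow into simple paths and cycles. The price is constant along each path.

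Let $c$ be the sum of the paths that run from an $s$-arc to an $X$-arc. Let $\alpha'_v$ be the weight of the paths from the $s$-arc at $v$ to an $\alpha$-arc; such paths stay in $G$. The remainder $g'=F(u)-\partial c-\alpha'$ records the paths from $s$-arcs to $g^+$-arcs at their starts, and with the opposite sign the paths from $g^-$-arcs to $X$-arcs at their ends. So $\|g'\|_1\le\|g\|_1$.

It remains to show that $c$ uses no tree edge. Suppose that a path from $v$ to $w$ uses one. Then $\pi(w)$ is also reachable from $v$, by making all the conversions first and then descending. So $u_v\ge u_{\pi(w)}\ge u_w=u_v$. This gives $X_w=0$, and the path does not end in an $X$-arc.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $T>0$ such that $N^2\chi(T)$ is less than every positive supply. For $R>0$ let $P=\K\cap[-R,2T]^V$. A continuous map $F$ on a nonempty compact convex set $P$ has a point $u\in P$ with $\ip{F(u)}{z-u}\ge0$ for all $z\in P$ \cite{hs}. By linear programming duality, $F(u)=\partial\lambda+\alpha-\omega$. Here $\lambda\ge0$ is supported on tight edges, $\alpha\ge0$ on $G=\{v:u_v=-R\}$, and $\omega\ge0$ on $U=\{v:u_v=2T\}$.

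Summing over $U$ and using \eqref{eq:high} gives $s(U)+\omega(U)=X(U)\le N^2\chi(T)$. Hence $s(U)=0$. No edge enters $U$, so by Assumption~\ref{ass:standing}(b) no node of $U$ belongs to a demanded resource. Thus $X(U)=0$ and $\omega=0$.

Apply Lemma~\ref{lem:reroute} with $g=0$, and define the flows by \eqref{eq:money}. The resulting solution satisfies all the axioms, except that $\Delta_v$ may be negative at nodes of price $e^{-R}$. Its prices are at most $e^{2T}$, its flows at most $N$, and its conversions at most $s(V)$. Let $R\to\infty$ along a sequence on which all of these converge. Each $D_v$ is continuous on $[0,\infty)$, since $D_v\le1$. So the limit is feasible.
\end{proof}

\section{Omitted Proof of Section \ref{sec:easy}}\label{app:ellipsoid}

The entries of $X(u)$ are signed sums of at most $2N^2$ terms in total, each of the form $D_v(e^{u_v})e^{u_v-u_w}$ with $v\in\sub(w)$. On $\K$ each term lies in $[0,1]$. It is either identically zero, or its logarithm is $6$-Lipschitz in the $\ell_\infty$ norm. Hence, for $u,u'\in\K$,
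\begin{equation}\label{eq:lip}
\|F(u)-F(u')\|_1\le12N^2\|u-u'\|_\infty\qquad\text{and}\qquad\|F(u)\|_1\le2N .
\end{equation}
For the same reason, $F$ can be evaluated on $P$ to any requested number of bits in polynomial time, with one oracle call per demand.

We use the central-cut ellipsoid method in the following form \cite[Theorem 3.2.1 and its proof]{gls}. Given $R\ge1$ and $\nu\in(0,1)$, it proposes rational points $u_1,u_2,\dots$ in $\R^d$, and each is answered by a nonzero rational vector $a_j$. After $O(d^2\log(2dR)+d\log(1/\nu))$ rounds, the set of $z\in[-R,R]^d$ with $\ip{a_j}{z-u_j}\le0$ for all $j$ has volume less than $\nu$. The running time is polynomial in $d$ and the bit lengths of $R$, $\nu$ and the answers.

\begin{proof}[Proof of Lemma~\ref{lem:ellipsoid}]
Coordinates in one strongly connected component of the graph on $V$ are equal on $\K$, and we identify them. Then $P$ is full-dimensional in some dimension $d\le N$. It contains the simplex given by a topological order, so its volume is at least $1/d!$. Put
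\[
t=\frac{\delta}{96N^2R^2},\qquad\zeta=\frac{\delta t}4,\qquad\rho=\frac{\zeta}{6NR},\qquad\nu=\frac{\rho^d}{d!}.
\]
Run the ellipsoid method. Answer a point outside $P$ by a violated constraint. Answer $u_j\in P$ by a rational vector $a_j$ with $\|a_j-F(u_j)\|_1\le\zeta/(2R)$, chosen to be nonzero as a functional on the span of $P$. Let $J$ be the set of rounds of the second kind.

For every $z\in P$, some $j\in J$ has $\ip{a_j}{u_j-z}\le\zeta$. Otherwise, since $\|a_j\|_1\le3N$, the set $z+\rho(P-z)$ would satisfy all the cuts, and its volume is at least $\nu$. By the minimax theorem, there is a probability vector $\mu$ on $J$ such that
\[
\sum_{j\in J}\mu_j\ip{a_j}{u_j-z}\le\zeta\qquad\text{for all }z\in P .
\]
We find $\mu$ by linear programming and return $\bar u=\sum_j\mu_ju_j$. Monotonicity gives, for all $z\in P$,
\[
\ip{F(z)}{\bar u-z}\le\sum_{j\in J}\mu_j\ip{F(u_j)}{u_j-z}\le2\zeta .
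\]
Applying this at $z'=\bar u+t(z-\bar u)$ gives $\ip{F(z')}{\bar u-z}\le2\zeta/t$. By \eqref{eq:lip},
\[
\ip{F(\bar u)}{\bar u-z}\le\frac{2\zeta}t+12N^2\cdot2Rt\cdot2R=\delta .\qedhere
\]
\end{proof}

\end{document}
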